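\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\D}{{\cal D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\begin{center}
\textbf{\Large Singular reduction of implicit Hamiltonian systems\\[1ex]
without constant rank assumptions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We reduce implicit Hamiltonian systems defined by an arbitrary Dirac
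structure, at any value of the momentum map of a proper action. Every
solution projects to a reduced solution, and an integrability criterion
decides which reduced solutions lift. Under a pointwise transversality
condition all of them lift, and the reduced space is partitioned into Dirac
manifolds. A local normal form shows that the partition is a Whitney
stratification if a condition on Casimir functions holds as well. Neither
condition can be dropped.
\end{abstract}

{\bf keywords:} implicit Hamiltonian systems, Dirac structures, singular
reduction, stratification, reconstruction

\begin{center}
\begin{minipage}[t]{10cm}{\footnotesize \tableofcontents}\end{minipage}
\end{center}

\section{Introduction}

Let a Lie group $G$ act properly on a symplectic manifold $M$, with
equivariant momentum map $P:M\to\G^*$. If the action is free, the reduced
space $M_\mu=P^{-1}(\mu)/G_\mu$ is a symplectic manifold \cite{MW74}. In
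general it is stratified by symplectic manifolds \cite{SL91,BL97}. This
rests on the normal form of Marle and Guillemin--Sternberg \cite{M85,GS84},
which models $P^{-1}(\mu)$ on a quadratic cone. In both cases the
trajectories of the reduced system are exactly the projections of the
trajectories in $P^{-1}(\mu)$.

Systems with constraints or gauge freedom are described by a Dirac structure
$\D\subset TM\oplus T^*M$ \cite{C90} and the implicit equation
$(\dot x,dH)\in\D$. Their regular reduction is treated in \cite{BvdS01}, and
their singular reduction was begun by Blankenstein and Ratiu \cite{BR04}. In
that paper $\D$ is built from a generalized Poisson bracket and a subbundle
$\Delta\subset TM$, and the solutions that are reduced are the integral
curves of projectable vector fields. The decomposition of $M_0$ into Dirac
manifolds is stated for a nondegenerate bracket, assuming that $V+\Delta$ has
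constant rank and that $V\cap\Delta=0$, where $V$ is the distribution tangent
to the orbits. These assumptions force $V$ and $TP$ to have constant rank.
Only orbifold singularities are then possible.

Later work has followed three lines. The first concerns the orbit space
$M/G$. Its strata are Poisson manifolds if $M$ is \cite{FOR09}. Jotz, Ratiu
and \'Sniatycki \cite{JRS11} equip them with Dirac structures, provided a
certain distribution is spanned by its descending sections. Jotz and Ratiu
recover these structures from the isotropy type manifolds \cite{JR11} and
develop optimal reduction for closed Dirac structures \cite{JR13}. The second
line is momentum map reduction of Dirac manifolds under free actions
\cite{BF14,AAFM26}. The third consists of local models for special
structures: closed two-forms of constant rank \cite{LS19,RZ19}, nondegenerate
two-forms that need not be closed \cite{HW25}, and Poisson and closed Dirac
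structures, for which there are equivariant splitting theorems
\cite{MZ06,FM17,BLM19}. See also \cite{BDM26} for the singular reduction of
$b^m$-symplectic manifolds. To our knowledge, neither a stratification
theorem for $M_\mu$ nor a reconstruction theorem across strata has been
available for general Dirac structures.

Our aim is to prove both. The Dirac structure is arbitrary: it need not be
closed, and none of its distributions need have constant rank. The value
$\mu$ is arbitrary too. Three results need no further hypothesis. Every
solution projects to a reduced solution, even if it crosses strata. A reduced
solution lifts if and only if an explicit speed function is locally
integrable (Theorem~\ref{thm:dyn}). Finally, the momentum map has a local
normal form which splits off a quadratic part (Theorem~\ref{thm:nf}).

One would like to add that $M_\mu$ is always stratified by Dirac manifolds
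and that all reduced solutions lift. Both statements are false; for instance,
every closed subset of $\R^n$ is a reduced space. We prove them under
conditions that we call \emph{tameness} and \emph{condition} (C)
(Theorem~\ref{thm:main}). A point $x$ is tame if $V(x)\cap\Delta(x)=0$ and
the isotropy algebra acts trivially on $\Delta(x)$, and more generally if
this is so up to pure gauge symmetries. Tameness is automatic for generalized
Poisson structures, and (C) is automatic for two-forms. In the setting of the
decomposition theorem of \cite{BR04} all constant rank assumptions on the
action disappear. There the stratification exists unconditionally, and we
determine exactly when the reduced Dirac structure on a piece is smooth
(Corollary~\ref{cor:BR}).

Section~\ref{sec:ihs} recalls Dirac structures, and Section~\ref{sec:sym}
introduces the symmetries and the two conditions. The reduced Dirac structure
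is defined in Section~\ref{sec:red} and its dynamics is studied in
Section~\ref{sec:dyn}. Section~\ref{sec:orbit} contains the normal form and
the stratification. Section~\ref{sec:ex} shows by examples what fails without
the hypotheses, and Section~\ref{sec:concl} concludes.

\section{Implicit Hamiltonian systems}\label{sec:ihs}

Manifolds are smooth and second countable. A \emph{Dirac structure} on $M$ is
a smooth subbundle $\D\subset TM\oplus T^*M$ whose fibers are Lagrangian,
that is, equal to their orthogonals for the pairing
$\langle\alpha,v'\rangle+\langle\alpha',v\rangle$ of $(v,\alpha)$ and
$(v',\alpha')$. It is \emph{closed} if its sections are closed under the
Courant bracket. As in \cite{BR04}, closedness is not assumed. Put
\[
\Delta(x)=\{v\mid (v,0)\in\D(x)\},\qquad
\Theta(x)=\{v\mid (v,\alpha)\in\D(x)\text{ for some }\alpha\}.
\]
These spaces are defined pointwise and their dimensions may jump. The
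covector parts of the elements of $\D(x)$ fill the annihilator
$\Delta(x)^\circ$, and $(0,\alpha)\in\D(x)$ if and only if
$\alpha\in\Theta(x)^\circ$. The formula
\[
\omega(v,v')=\langle\alpha,v'\rangle,\qquad (v,\alpha)\in\D(x),\ v'\in\Theta(x),
\]
defines a skew-symmetric form on $\Theta(x)$ with kernel $\Delta(x)$.

The \emph{restriction} of $\D(x)$ to a subspace $F\subset T_xM$ is
\[
\{(v,\alpha|_F)\mid (v,\alpha)\in\D(x),\ v\in F\}\subset F\oplus F^*.
\]
It is Lagrangian, its vector parts fill $\Theta(x)\cap F$, and its form is
the restriction of $\omega$. Let $Y$ be an immersed submanifold. If
$\D\cap(TY\oplus T^*M)$ has constant rank, then the restriction $\D_Y$ of
$\D$ to $TY$ is smooth, and it is closed if $\D$ is \cite{C90}. The rank is
constant if $TY+\Theta=TM$ along $Y$. In any case the rank is locally
constant on an open dense subset of $Y$. By continuity, a smooth restriction
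of a closed Dirac structure is therefore always closed.

\begin{example}\label{ex:class}
A skew-symmetric bundle map $J:T^*M\to TM$ (a generalized Poisson structure)
and a subbundle $\Delta\subset TM$ define the Dirac structure
\begin{equation}\label{eq:JD}
\D=\{(v,\alpha)\mid \alpha\in\Delta^\circ,\ v-J\alpha\in\Delta\}.
\end{equation}
This is the class studied in \cite{BR04}. It includes mechanical systems with
linear kinematic constraints. \hfill$\lozenge$
\end{example}

\begin{definition}
Let $H\in C^\infty(M)$. A \emph{solution} of the implicit Hamiltonian system
$(M,\D,H)$ is a locally absolutely continuous curve $x(t)$, defined on an
open interval, such that $(\dot x(t),dH(x(t)))\in\D(x(t))$ for almost all $t$.
\end{definition}

A solution of class $C^1$ satisfies the equation for all $t$. In particular
the smooth solutions are those considered in \cite{BR04}.

\section{Symmetries and momentum maps}\label{sec:sym}

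From now on a Lie group $G$, with Lie algebra $\G$, acts properly on $M$ and
preserves $\D$ and $H$. We are given an equivariant \emph{momentum map}
$P:M\to\G^*$. This means that the functions $P_\xi=\langle P,\xi\rangle$ and
the infinitesimal generators $\xi_M$ satisfy
\begin{equation}\label{eq:mom}
(\xi_M,dP_\xi)\in\D,\qquad \xi\in\G.
\end{equation}
Fix $\mu\in\G^*$ with coadjoint isotropy group $G_\mu$, and write
\[
N=P^{-1}(\mu),\qquad M_\mu=N/G_\mu,\qquad \pi:M\to M/G_\mu,\qquad V(x)=\G\cdot x .
\]
The smooth functions on $M_\mu$ are those induced by $G_\mu$-invariant smooth
functions on $M$. We also fix a $G$-invariant Riemannian metric.

Since $\D$ is isotropic, \eqref{eq:mom} gives
\begin{equation}\label{eq:pair}
\langle dP_\xi,v\rangle=-\langle\alpha,\xi_M\rangle\qquad\text{for }(v,\alpha)\in\D .
\end{equation}
In particular
\begin{equation}\label{eq:noether}
(v,dH(x))\in\D(x)\ \Longrightarrow\ T_xP(v)=0,
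\end{equation}
so $P$ is constant along solutions. Equivariance gives
$T_xP(\xi_M)=-\mathrm{ad}^*_\xi P(x)$, and hence
\begin{equation}\label{eq:Vker}
V(x)\cap\ker T_xP=\G_\mu\cdot x,\qquad x\in N.
\end{equation}

The isotropy group $G_x$ is compact and acts linearly on $T_xM$, preserving
$V(x)$, $\Delta(x)$ and $\Theta(x)$. Let $\G_x$ be its Lie algebra. Define
the $G_x$-invariant subspaces
\begin{align*}
\fa_x&=\{\xi\in\G\mid \xi_M(x)\in\Delta(x)\}, &
\fh_x&=\{\xi\in\G_x\mid \xi\cdot\Delta(x)\subset V(x)\},\\
\fn&=\{\xi\in\G\mid P_\xi\text{ is constant on }M\}, &
\fc_x&=\{\xi\in\fh_x\mid dP_\xi(x)=0\}.
\end{align*}
The elements of $\fn$ are pure gauge symmetries: their generators lie in
$\Delta$ everywhere. Thus $\fh_x+\fn\subset\fa_x$. Since $dP_\xi(x)$
restricts to $\omega(\xi_M(x),\cdot)$ on $\Theta(x)$, we have
\begin{equation}\label{eq:bif}
dP_\xi(x)|_{\Theta(x)}=0\iff\xi\in\fa_x .
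\end{equation}

\begin{definition}\label{def:tame}
A point $x$ is \emph{tame} if $\fa_x=\fh_x+\fn$. It is \emph{transversal} if
$\fa_x=\fh_x$, that is, if $V(x)\cap\Delta(x)=0$ and $\G_x$ acts trivially on
$\Delta(x)$. \emph{Condition} {\rm(C)} holds at $x$ if, for every
$\xi\in\fc_x$, the function $P_\xi$ is constant near $x$ on the fixed point
manifold of $\fc_x$.
\end{definition}

At a fixed point of $\xi$ we have $(0,dP_\xi)\in\D$, so $P_\xi$ behaves there
like a Casimir function. Condition (C) excludes nonconstant Casimir functions
of this kind with a critical point at $x$.

These conditions are often automatic. If $\D$ is the graph of a generalized
Poisson structure, then $\Delta=0$ and all points are transversal. If $\D$ is
the graph of a two-form, then $dP_\xi$ vanishes wherever $\xi_M$ does, so (C)
holds. The function $P_{[\xi,\eta]}=\pm\langle dP_\eta,\xi_M\rangle$ vanishes
wherever $\xi_M$ does, so (C) also holds if $\fc_x$ is semisimple or zero.

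Now consider the setting of \cite[Section 6]{BR04}. There $\D$ has the form
\eqref{eq:JD}, where $\Delta$ is invariant, $J$ is the inverse of an
invariant nondegenerate two-form $\Omega$, and
\begin{equation}\label{eq:BR}
dP_\xi=\Omega(\xi_M,\cdot)\in\Delta^\circ,\qquad\xi\in\G .
\end{equation}
Again $dP_\xi$ vanishes wherever $\xi_M$ does. Let $\xi\in\G_x$ and let $X$
be a section of $\Delta$. The Hessian of $P_\xi$ at its critical point $x$ is
$(v,v')\mapsto\Omega(\xi\cdot v,v')$. Differentiating the identity
$X[P_\xi]=0$ at $x$ shows that $X(x)$ is in the kernel of this Hessian. Hence
$\xi\cdot X(x)=0$, and we have proved the following.

\begin{proposition}\label{prop:BR}
In the setting \eqref{eq:BR}, condition {\rm(C)} holds everywhere and $\G_x$
acts trivially on $\Delta(x)$ for all $x$. Every point with
$V(x)\cap\Delta(x)=0$ is therefore transversal.
\end{proposition}

We shall use the following facts on proper actions \cite{DK00}. A superscript
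$K$ denotes the set of points fixed by a group $K$. Let $x\in N$ and $K=G_x$,
so that $K\subset G_\mu$. There is a \emph{slice} $B$ through $x$. It is a
$K$-invariant submanifold, equivariantly diffeomorphic to a ball in a
representation of $K$, such that $G_\mu\times_KB$ is identified with an open
subset of $M$. The points of $B^K$ near $x$ have isotropy group $K$ in $G$.
The connected components of the orbit type sets of $M/G_\mu$ are called
\emph{strata}; they form a countable partition into manifolds. If $\Sigma$ is
the stratum of $\pi(x)$, then $\pi$ identifies $B^K$ with an open subset of
$\Sigma$, and $\tilde\Sigma=\pi^{-1}(\Sigma)$ is a submanifold with
\begin{equation}\label{eq:TSigma}
T_x\tilde\Sigma=\G_\mu\cdot x+(T_xM)^K .
\end{equation}
We write $T\pi$ for the tangent map of the submersion
$\tilde\Sigma\to\Sigma$. The differentials of the functions induced by
$C^\infty(M)^{G_\mu}$ span $T^*\Sigma$.

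\section{Singular reduction}\label{sec:red}

We define the reduced Dirac structure one point at a time, so that no
regularity is needed. Let $x\in N$, $K=G_x$ and $\pi(x)\in\Sigma$. Put
\[
F_x=T_x\tilde\Sigma\cap\ker T_xP=\G_\mu\cdot x+(\ker T_xP)^K,\qquad
E_{\pi(x)}=F_x/\G_\mu\cdot x\subset T_{\pi(x)}\Sigma .
\]
By \eqref{eq:mom}, the restriction of $\D(x)$ to $F_x$ contains $(u,0)$ for
every $u\in\G_\mu\cdot x$. Being Lagrangian, it has covector parts that
vanish on $\G_\mu\cdot x$, and it descends to a Lagrangian subspace of
$E_{\pi(x)}\oplus E_{\pi(x)}^*$. The covector $dH(x)|_{F_x}$ descends to an
element $dH_\mu$ of $E_{\pi(x)}^*$. By invariance these objects depend only
on $\pi(x)$.

\begin{definition}
The \emph{singular reduced Dirac structure} is the field of Lagrangian
subspaces
\[
\D_\mu(\pi(x))=\{(T\pi(v),\alpha|_{F_x})\mid (v,\alpha)\in\D(x),\ v\in F_x\}
\subset E_{\pi(x)}\oplus E^*_{\pi(x)} .
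\]
\end{definition}

The group $K$ acts trivially on $E_{\pi(x)}$. Averaging $(v,\alpha)$ over $K$
therefore does not change its image in $\D_\mu$. So $\D_\mu(\pi(x))$ is
already the image of
\begin{equation}\label{eq:A}
A(x)=\{(v,\alpha)\in\D(x)^K\mid T_xP(v)=0\}.
\end{equation}
Averaging is used in the same way in \cite{JRS11,JR11}.

We check that passing to $\D_\mu$ loses no equation, although the directions
normal to the stratum have been discarded. Let $u\in F_x$ and suppose that
$(T\pi(u),dH_\mu)\in\D_\mu$. This element is the image of some
$(v,\alpha)\in A(x)$, and $v-u\in\G_\mu\cdot x$. The covector $\alpha-dH(x)$
is $K$-invariant and vanishes on $(\ker T_xP)^K$. By averaging, it vanishes
on all of $\ker T_xP$. Hence it equals $dP_\eta(x)$ for some $\eta\in\G$, and
\eqref{eq:mom} gives $(v-\eta_M(x),dH(x))\in\D(x)$. By \eqref{eq:noether} and
\eqref{eq:Vker}, $\eta_M(x)\in\G_\mu\cdot x$. This proves one implication
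below; the other is the definition of $\D_\mu$.

\begin{proposition}\label{prop:key}
Let $x\in N$ and $u\in F_x$. Then $(T\pi(u),dH_\mu)\in\D_\mu$ if and only if
$(u+\xi_M(x),dH(x))\in\D(x)$ for some $\xi\in\G_\mu$.
\end{proposition}

\section{Singular dynamics}\label{sec:dyn}

Call a curve $\gamma$ in $M_\mu$ \emph{absolutely continuous} if
$\gamma=\pi\circ y$ for a locally absolutely continuous curve $y$ in $N$.
This is a local property. Indeed, lifts over adjacent intervals can be joined
after one of them has been translated by an element of $G_\mu$. Solutions can
be joined in the same way.

The curve $y$ may change stratum infinitely often. However, each of the
countably many sets $y^{-1}(\tilde\Sigma)\subset\R$ has only countably many
isolated points. If $t$ is not one of these points and $\dot y(t)$ exists,
then $\dot y(t)$ is a limit of difference quotients taken in $\tilde\Sigma$,
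so it is tangent to $\tilde\Sigma$. Since $P\circ y$ is constant, we obtain
\begin{equation}\label{eq:tangent}
\dot y(t)\in F_{y(t)}\quad\text{at all but countably many $t$ where $\dot y(t)$ exists.}
\end{equation}
Put $\dot\gamma(t)=T\pi(\dot y(t))$. This vector is determined by the
derivatives of $f\circ\gamma$ for $f\in C^\infty(M_\mu)$. Up to a null set of
times it is thus independent of $y$.

\begin{definition}
A \emph{reduced solution} is an absolutely continuous curve $\gamma$ in
$M_\mu$ with $(\dot\gamma(t),dH_\mu)\in\D_\mu(\gamma(t))$ for almost all $t$.
Its \emph{speed} is
\[
m_\gamma(t)=\min\{\,|v|\mid v\in F_{y(t)},\ T\pi(v)=\dot\gamma(t),\
(v,dH(y(t)))\in\D(y(t))\}.
\]
\end{definition}

The minimum is taken over an affine space, which is nonempty by
Proposition~\ref{prop:key}. It does not depend on the lift $y$. By
\eqref{eq:tangent}, a solution $x(t)$ in $N$ projects to a reduced solution
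$\gamma$, and $m_\gamma\le|\dot x|$ almost everywhere.

\paragraph{Reconstruction.}
Conversely, let $\gamma=\pi\circ y$ be a reduced solution. Let
$\xi(t)\in\G_\mu$ be the element of least norm for which
$v=\dot y(t)+\xi(t)_M(y(t))$ realizes $m_\gamma(t)$. It is obtained from
linear equations with measurable coefficients by taking pseudo-inverses, so
$\xi$ and $m_\gamma$ are measurable. Assume that $m_\gamma$ is locally
integrable. We show that $\gamma$ lifts to a solution near any time $t_0$.

The function $\xi$ need not be integrable, so we truncate it. Let
$I_n=\{t\mid|\xi(t)|\le n\}$, and let $\xi_n$ equal $\xi$ on $I_n$ and zero
elsewhere. Solve $\dot g_n=g_n\xi_n$, $g_n(t_0)=e$, in $G_\mu$, and put
$x_n=g_n\cdot y$. Then $\pi\circ x_n=\gamma$ and
$\dot x_n=g_n\cdot(\dot y+(\xi_n)_M(y))$. By invariance,
\[
|\dot x_n|\le m_\gamma+|\dot y|,\qquad
(\dot x_n,dH(x_n))\in\D\ \text{ almost everywhere on }I_n .
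\]
Take a compact coordinate neighborhood of $y(t_0)$ over which $\D$ has a
frame $(X_i,\alpha_i)$. By the bound, all $x_n$ stay in it during a fixed
interval around $t_0$. By the theorems of Arzel\`a--Ascoli and
Dunford--Pettis, a subsequence converges uniformly to an absolutely
continuous curve $x$, with $\dot x_n\to\dot x$ weakly in $L^1$. The limit
lies in $N$ and projects to $\gamma$. For $n\ge k$ we have
\[
\langle\alpha_i(x_n),\dot x_n\rangle+\langle dH(x_n),X_i(x_n)\rangle=0
\quad\text{almost everywhere on }I_k .
\]
These equations are linear in $\dot x_n$ and their coefficients converge
uniformly, so they pass to the limit. As $k$ is arbitrary and $\D=\D^\perp$,
the curve $x$ is a solution. Joining such local solutions gives the following
result.

\begin{theorem}\label{thm:dyn}
Every solution of $(M,\D,H)$ that meets $N$ stays in $N$ and projects to a
reduced solution. A reduced solution $\gamma$ is the projection of a solution
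in $N$ if and only if $m_\gamma$ is locally integrable. In that case the
solution can be chosen through any point of $N$ above $\gamma(t_0)$.
\end{theorem}

\paragraph{Tame points.}
We show that the criterion is met at tame points. Let $x\in N$ be tame and
write $\G=\fa_x\oplus\fr$. Let $B'$ be a slice at $x$ for the whole group
$G$, identified with a ball in $T_xB'\cong T_xM/V(x)$. We claim that there is
a constant $\kappa$ such that
\begin{equation}\label{eq:angle}
|\xi_M(y)|\le \kappa\,\mathrm{dist}\big((\xi_M(y),0),\D(y)\big)
\end{equation}
for all $\xi\in\fh_x\oplus\fr$ and all $y\in B'$ near $x$.

Otherwise there are $y_n\to x$ in $B'$, $\theta_n\in\fh_x$ and
$\rho_n\in\fr$ such that the vectors $(\theta_n+\rho_n)_M(y_n)$ converge to a
unit vector $u\in\Delta(x)$. The vectors
$(\theta_n)_M(y_n)=\theta_n\cdot y_n$ are tangent to $B'$ and lie in the
subspace $\fh_x\cdot T_xB'$. The map $\rho\mapsto\rho_M(x)$ is injective on
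$\fr$ modulo $T_xB'$, so the $\rho_n$ are bounded. Passing to a subsequence,
we get
\[
u=\rho_M(x)+u',\qquad \rho\in\fr,\quad u'\in\fh_x\cdot T_xB' .
\]
Since $u\in\Delta(x)$, its class $u'$ in $T_xM/V(x)$ is annihilated by
$\fh_x$. As $\fh_x$ acts by skew-symmetric operators, $u'$ is orthogonal to
$\fh_x\cdot T_xB'$, so $u'=0$. Then $\rho\in\fa_x\cap\fr=0$ and $u=0$, a
contradiction.

Now suppose that $(u+\xi_M(y),dH(y))\in\D(y)$, with $y\in B'$ near $x$ and
$\xi\in\G$. We have $\G=\fn+\fh_x+\fr$, and the generators of $\fn$ lie in
$\Delta$. So we may take $\xi\in\fh_x\oplus\fr$, and \eqref{eq:angle} gives
$|\xi_M(y)|\le\kappa(|u|+|dH(y)|)$. By invariance, a $\xi$ with this bound
can be found for all $y$ in a neighborhood of $G\cdot x$. If $y\in N$ and
$u\in F_y$, then $\xi_M(y)\in\G_\mu\cdot y$ by \eqref{eq:noether} and
\eqref{eq:Vker}. Hence $m_\gamma\le(1+\kappa)(|\dot y|+|dH(y)|)$ while the
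lift $y$ is in this neighborhood. Theorem~\ref{thm:dyn} now yields:

\begin{proposition}\label{prop:lift}
If all points of $N$ are tame, then every reduced solution is the projection
of a solution in $N$.
\end{proposition}

\paragraph{Transversal points.}
Here we can also control the isotropy and the regularity of solutions. Let
$x(t)$ be a solution, $x_0=x(t_0)$, and let $L\subset G_{x_0}$ be a compact
subgroup acting trivially on $\Delta(x_0)$. We show that $L$ fixes $x(t)$ for
$t$ near $t_0$.

Choose coordinates $(u,z)\in U\oplus U'$ centered at $x_0$ in which $L$ acts
linearly, with fixed space $U'$ and invariant complement $U$. The space
$U^*=(U')^\circ$ lies in $\Delta(x_0)^\circ$. So there is a smooth family of
linear maps $(X_y,\alpha_y):U^*\to\D(y)$ such that $\alpha_{x_0}$ is the
inclusion. By averaging we make it $L$-equivariant. Pairing it with
$(\dot x,dH)$ gives an equation
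\[
a(u,z)\dot u+b(u,z)\dot z=f(u,z)
\]
in $U$, with smooth equivariant coefficients and $a(0,0)=\mathrm{id}$. Since
$U^L=0$, both $b(0,z)$ and $f(0,z)$ vanish. Therefore
$|\dot u|\le\mathrm{const}\cdot|u|(1+|\dot z|)$, and Gronwall's inequality
gives $u=0$ near $t_0$.

Assume now that all points of $N$ are transversal, and let $x(t)$ lie in $N$.
Let $L$ be the identity component of $G_{x_0}$. The set of times at which $L$
fixes $x(t)$ is closed, and it is open by the above. As $t_0$ is arbitrary,
the identity component of $G_{x(t)}$ is constant. If $G_x$ acts trivially on
$\Delta(x)$ for all $x\in N$, the same argument applies to $L=G_{x_0}$.

Next, let a reduced solution $\gamma$ have a lift $y$ in $N$ of class $C^k$,
$1\le k\le\infty$. By Proposition~\ref{prop:lift} and the last paragraph,
$\dim\G_{y(t)}$ is constant. The linear maps
\[
\D(y(t))\oplus\G_\mu\to T_{y(t)}M\oplus T^*_{y(t)}M,\qquad
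(e,\xi)\mapsto e-(\xi_M(y(t)),0),
\]
have kernel $0\oplus\G_{y(t)}$, because $V\cap\Delta=0$. So they have
constant rank. By Proposition~\ref{prop:key} their image contains
$(\dot y,dH)$ for almost all $t$, and hence for all $t$. The pseudo-inverse
gives a curve $\xi(t)$ of class $C^{k-1}$ with $(\dot y+\xi_M(y),dH)\in\D$.
If $\dot g=g\xi$, then $g\cdot y$ is a solution of class $C^k$.

Finally, let $\gamma$ be a reduced solution that is \emph{smooth} in the
sense of \cite{BR04}: $f\circ\gamma$ is smooth for all
$f\in C^\infty(M_\mu)$. Parusi\'nski and Rainer \cite[Theorem 2]{PR16} prove
that, for a representation of a compact Lie group, every smooth curve in the
image of the Hilbert map (whose components are the basic invariant
polynomials) has a $C^1$ lift. Applied to a slice, this gives local $C^1$
lifts of $\gamma$, and hence local $C^1$ solutions. Consider two of these on
overlapping intervals. By \eqref{eq:tangent} there is a time at which both
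velocities are tangent to $\tilde\Sigma$. After a translation the curves meet
at that time, and their velocities differ by an element of $V\cap\Delta=0$.
So they join to a $C^1$ solution. We have proved:

\begin{theorem}\label{thm:reg}
Suppose that all points of $N$ are transversal.
\begin{itemize}
\item[1.] The identity component of $G_{x(t)}$ is constant along every
solution in $N$. If $G_x$ acts trivially on $\Delta(x)$ for all $x\in N$,
then $G_{x(t)}$ itself is constant.
\item[2.] A reduced solution with a $C^k$ lift to $N$, $1\le k\le\infty$, is
the projection of a $C^k$ solution.
\item[3.] Every smooth reduced solution is the projection of a $C^1$ solution.
\end{itemize}
\end{theorem}

Example~\ref{ex:orb} shows that the full isotropy group can jump, and that
$C^1$ cannot be replaced by $C^2$ in the last statement.

\section{Orbit type decomposition}\label{sec:orbit}

\paragraph{The pieces.}
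The set $\Sigma\cap M_\mu$ is closed in the stratum $\Sigma$, but it need not
be a manifold. Following an idea of \'Sniatycki \cite{Sn03}, consider the
family ${\cal F}$ of all local vector fields on $\Sigma$ whose flows preserve
$\Sigma\cap M_\mu$. By Sussmann's theorem \cite{Su73}, the orbits of
${\cal F}$ are connected immersed submanifolds, and the members of ${\cal F}$
are tangent to them. The orbits contained in $M_\mu$ are called the
\emph{pieces} of $M_\mu$. If $\Sigma\cap M_\mu$ is a submanifold, they are
its connected components. A piece $S$ satisfies $TS\subset E$, and $H$
induces a smooth function $H_S$ on it.

Let $x\in N$, with $K=G_x$ and slice $B$. We show that $\D_\mu$ induces a
Dirac structure on the piece $S$ of $\pi(x)$ near that point, provided that
\begin{equation}\label{eq:R}
\dim\fa_y^K\ \text{ is constant for $y\in B^K$ near $x$.}
\end{equation}
The spaces $\D(y)^K$ form a smooth bundle over $B^K$, being the images of the
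averaging projections. By \eqref{eq:bif}, the map
$(v,\alpha)\mapsto T_yP(v)$ sends $\D(y)^K$ onto $(\fa_y^\circ)^K$. Its rank
is thus $\dim\G^K-\dim\fa_y^K$. So under \eqref{eq:R} its kernels $A(y)$,
cf.~\eqref{eq:A}, form a smooth bundle over $B^K$ near $x$.

Condition \eqref{eq:R} holds if $x$ is tame. Indeed, in that case
$\fa_x=\G_x+\fn\subset\fa_y$ for $y\in B^K$, while the rank just computed is
lower semicontinuous.

Let $(v,\alpha)$ be a smooth section of $A$. Write $v=X+\zeta_M$, where $X$
is a vector field on $B^K$ and $\zeta:B^K\to\G_\mu$ is smooth. Then
\[
T_yP(X)=\mathrm{ad}^*_{\zeta(y)}P(y)=\mathrm{ad}^*_{\zeta(y)}(P(y)-\mu).
\]
Along the integral curves of $X$ this is a linear differential equation for
$P-\mu$. So the flow of $X$ preserves $N\cap B^K$. Identifying $B^K$ with an
open subset of $\Sigma$, we get $X\in{\cal F}$. Hence the vector parts of
$\D_\mu$ along $S$ lie in $TS$.

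Let $\D_S$ be the restriction of $\D_\mu$ to $TS$. Its fibers are Lagrangian,
so it has constant rank. It is also the image of $A|_S$ under the smooth
bundle map $(v,\alpha)\mapsto(X,\alpha|_{TS})$. Therefore it is a Dirac
structure. Since the vector parts of $\D_\mu$ lie in $TS$, the space $\D_\mu$
contains $0\oplus(TS)^\circ$. Consequently
\begin{equation}\label{eq:DS}
(u,\beta)\in\D_\mu\iff u\in TS\ \text{ and }\ (u,\beta|_{TS})\in\D_S .
\end{equation}
Finally, $(X,\alpha-dP_\zeta)\in\D$ at each point, and $dP_\zeta$ vanishes on
$TS$. So $\D_S$ is contained in the restriction of $\D$ to $S$, viewed
locally as an immersed submanifold of $B^K\subset M$. The two are equal by
dimension. By Section~\ref{sec:ihs}, $\D_S$ is closed if $\D$ is.

\begin{proposition}\label{prop:pieces}
Suppose that \eqref{eq:R} holds at all points of $N$, as it does if they are
tame. Then every piece $S$ carries a Dirac structure $\D_S$ satisfying
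\eqref{eq:DS}. It is closed if $\D$ is closed.
\end{proposition}

This proposition is the counterpart on a momentum level of the reduction of
isotropy type manifolds in \cite{JR11}.

\paragraph{A normal form.}
To see how the pieces fit together we need a local model. Let $x\in N$ be
arbitrary, with $K=G_x$ and slice $B$. We drop the argument $x$ from $V$,
$\Delta$ and $\Theta$. The construction has three steps. The second adapts
the Euler-like sections of Bursztyn, Lima and Meinrenken \cite{BLM19}. The
third is Moser's method for gauge transformations, as in \cite{FM17}. Both
are applied to the momentum map rather than to $\D$, and for this reason they
do not require closedness.

\medskip\noindent\emph{Step 1: passing to a fixed point.}
Choose a $K$-invariant complement $\fr$ of $\fa_x$ in $\G$, and let
$\varphi=(P-\mu)|_{\fr}:M\to\fr^*$. By \eqref{eq:bif}, $T_x\varphi$ maps
$\Theta$ onto $\fr^*$, and it vanishes on $\G_\mu\cdot x$. So, after
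shrinking $B$, the set $Y=B\cap\varphi^{-1}(0)$ is a $K$-invariant
submanifold containing $N\cap B$. Moreover,
\[
\ker T_x\varphi=\G_\mu\cdot x\oplus T_xY,\qquad \Theta+T_xY=T_xM .
\]
Hence the restriction $\D_Y$ is a $K$-invariant Dirac structure near $x$. For
$\xi\in\fh_x$ put $p_\xi=(P_\xi-\mu(\xi))|_Y$. Then $(\xi_Y,dp_\xi)\in\D_Y$.

Let $\Delta_Y\subset\Theta_Y=\Theta\cap T_xY$ be the subspaces associated
with $\D_Y(x)$. By \eqref{eq:bif}, the $\omega$-orthogonal of $V$ in $\Theta$
is
\[
V^\omega=\Theta\cap\ker T_xP=\Theta\cap\ker T_x\varphi
=\G_\mu\cdot x\oplus\Theta_Y .
\]
By \eqref{eq:Vker}, the kernel of $\omega$ on $V^\omega$ is
$V^\omega\cap(V+\Delta)=\G_\mu\cdot x+\Delta$. It follows that, as
representations of $K$,
\[
\Delta_Y\cong(\G_\mu\cdot x+\Delta)/\G_\mu\cdot x\cong\Delta/(V\cap\Delta).
\]
Thus $\fh_x$ acts trivially on $\Delta_Y$.

Choose $K$-invariant decompositions $\Theta_Y=W\oplus\Delta_Y$ and
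$T_xY=W\oplus Z$ with $\Delta_Y\subset Z$. The form $\omega$ is nondegenerate
on $W$; extend it to $W\oplus Z$ so that its kernel is $Z$. Identify $Y$
equivariantly with a neighborhood of $0$ in $W\oplus Z$, by a chart with
derivative the identity at $x$. Write $y=(w,z)$, so that
$\xi_Y(y)=(\xi w,\xi z)$.

\medskip\noindent\emph{Step 2: radial paths.}
For $w\in W$ we have $(w,\omega(w,\cdot))\in\D_Y(0)$. Extend this to a smooth
family of linear maps $(X_y,\beta_y):W\to\D_Y(y)$, and make the family
equivariant by averaging. Let $\Psi(w,z)$ be the value at time one of the
integral curve of $y\mapsto X_y(w)$ starting at $(0,z)$. By linearity in $w$,
this integral curve is $t\mapsto\Psi(tw,z)$. The map $\Psi$ is equivariant,
fixes the points $(0,z)$, and has derivative the identity at $0$. Use it as a
new chart. Then $X_{(tw,z)}(w)=(w,0)$, and \eqref{eq:pair} gives
\[
\frac{d}{dt}\,p_\xi(tw,z)=-\langle\beta_{(tw,z)}(w),(t\xi w,\xi z)\rangle .
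\]
Define a $K$-invariant one-form $\lambda$ on $Y$ by
\[
\lambda_{(w,z)}(w',z')=-\int_0^1\langle\beta_{(tw,z)}(w),(tw',z')\rangle\,dt ,
\]
and put $c_\xi(z)=p_\xi(0,z)$. Integrating, we find
\begin{equation}\label{eq:lambda}
p_\xi=c_\xi(z)+\lambda(\xi_Y),\qquad
\lambda=-\tfrac12\,\omega(w,\cdot)+O(|y|^2).
\end{equation}

\medskip\noindent\emph{Step 3: removing the error term.}
The one-form $\nu=-\frac12\omega(w,\cdot)-\lambda$ is invariant and vanishes
to second order at $0$. For $0\le t\le1$ put
\[
p^t_\xi=p_\xi+t\,\nu(\xi_Y),\qquad
\D_t=\{(v,\alpha-t\,i_vd\nu)\mid(v,\alpha)\in\D_Y\}.
\]
Each $\D_t$ is an invariant Dirac structure, and $\D_t(0)=\D_Y(0)$.
Invariance of $\nu$ gives $d(\nu(\xi_Y))=-i_{\xi_Y}d\nu$, so
$(\xi_Y,dp^t_\xi)\in\D_t$.

Let $U$ be an invariant complement of $\Delta_Y$ in $W\oplus Z$. Since
$\fh_x$ acts trivially on $\Delta_Y$, we have $\xi_Y(y)\in U$ for all $y$ and
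all $\xi\in\fh_x$. The map
\[
\D_t(y)\to U^*,\qquad (v,\alpha)\mapsto\alpha|_U,
\]
is onto at $y=0$, because the covector parts of $\D_t(0)$ fill
$\Delta_Y^\circ$. It is therefore onto for all $t\in[0,1]$ and $y$ near $0$.
Its right inverse of least norm gives a smooth invariant section
$(v_t,\alpha_t)$ of $\D_t$ with $\alpha_t|_U=\nu|_U$ and $v_t(0)=0$. By
\eqref{eq:pair},
\[
\langle dp^t_\xi,v_t\rangle=-\alpha_t(\xi_Y)=-\nu(\xi_Y)=-\partial_tp^t_\xi .
\]
The flow $\phi_t$ of $v_t$ is equivariant and is defined near $0$ for
$0\le t\le1$. It satisfies $p_\xi^t\circ\phi_t=p_\xi$. By \eqref{eq:lambda},
$p^1_\xi=c_\xi(z)+\frac12\omega(\xi w,w)$. Taking $\phi_1$ as the chart, we
obtain:

\begin{theorem}\label{thm:nf}
Let $x\in N$ be any point and $K=G_x$. Near $x$, the set $N\cap B$ lies in a
$K$-invariant submanifold $Y$ with equivariant coordinates
$(w,z)\in W\oplus Z$, where $(W,\omega)$ is a symplectic representation of
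$K$, such that on $Y$
\[
P_\xi-\mu(\xi)=Q_\xi(w)+c_\xi(z),\qquad
Q_\xi(w)=\tfrac12\omega(\xi w,w),\qquad\xi\in\fh_x .
\]
Here $c:Z\to\fh_x^*$ is smooth and equivariant near $0$, with $c(0)=0$. If
$x$ is tame, then $N\cap B$ is defined in $Y$ by the equation $Q(w)+c(z)=0$.
\end{theorem}

The last statement holds because at a tame point $\G=\fr+\fn+\fh_x$, and
$P_\xi=\mu(\xi)$ on $Y$ for $\xi\in\fr+\fn$.

\paragraph{The stratification.}
Suppose that $x$ is tame and satisfies (C). We first show that $N\cap B$ is a
cone in suitable coordinates. Choose an invariant decomposition
$\fh_x=\fc_x\oplus\fc'$.

Let $\xi\in\fc_x$. The section $(\xi_Y,dp_\xi)$ of $\D_Y$ vanishes at $0$, so
its derivative at $0$ takes values in $\D_Y(0)$. In particular
$\xi\cdot Z\subset\Theta_Y\cap Z=\Delta_Y$, and hence $\xi^2\cdot Z=0$. Since
$\xi$ acts by a skew-symmetric operator, $\xi\cdot Z=0$. So $\{0\}\times Z$
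is fixed by $\fc_x$, and (C) gives $c_\xi=0$.

Let $\xi\in\fc'$ be nonzero. The covector $dP_\xi(x)$ is nonzero and vanishes
on $\Theta$. As $\Theta+T_xY=T_xM$, we get $dc_\xi(0)\ne0$. Thus $c|_{\fc'}$
is a submersion at $0$, and we may choose equivariant coordinates
$z=(z_1,z')\in(\fc')^*\oplus Z'$ with $z_1=c|_{\fc'}$.

The map $(w,z')\mapsto(w,-Q(w)|_{\fc'},z')$ is an equivariant embedding of a
neighborhood of $0$ in $R=W\oplus Z'$ into $Y$. Near $x$ it identifies
$N\cap B$ with the quadratic cone
\begin{equation}\label{eq:cone}
C=\{(w,z')\in R\mid Q_\xi(w)=0\text{ for all }\xi\in\fc_x\}.
\end{equation}
So $M_\mu$ is isomorphic to $C/K$ near $\pi(x)$, the smooth functions being
induced by the $K$-invariant ones on $R$.

Assume now that this holds at every $x\in N$. The rest of the argument is
that of \cite{SL91}. Choose an invariant decomposition $R=R^K\oplus R'$. Each
$Q_\xi$ is invariant under translations by $R^K$, so $C=R^K\times C'$ with
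$C'=C\cap R'$. The points with the orbit type of $x$ form $R^K\times\{0\}$.
Hence every $\Sigma\cap M_\mu$ is a submanifold of $\Sigma$, and its
components are the pieces. Since $\ker T_xP\cap T_xB=R$, we also have $TS=E$,
and so $\D_S=\D_\mu|_S$.

Let $\sigma:R'\to\R^l$ be a Hilbert map. By Schwarz's theorem \cite{Sch75},
the $K$-invariant smooth functions on $R$ are the smooth functions of
$\mathrm{id}\times\sigma$. This map therefore identifies $C/K$ with
$R^K\times\sigma(C')$. The images under $\sigma$ of the orbit type subsets of
$C'$ are finitely many semialgebraic sets, and they have finitely many
components $S_j$. Each $S_j$ is invariant under the dilations induced from
$R'$. So it has $0$ in its closure, and it meets the image of each ball about
$0$ in a connected set. Near $\pi(x)$, each $R^K\times S_j$ is thus an open
subset of a piece, and in particular a submanifold.

It follows that the partition into pieces is locally finite. It also follows
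that the closure of any piece meets the piece $S$ of $\pi(x)$ in an open and
closed subset of $S$, which is the frontier condition. For a pair of
semialgebraic manifolds, Whitney's condition (B) fails only on a subset of
the smaller one of lower dimension \cite[Section 9.7]{BCR98}. So it holds for
each pair $(S_j,\{0\})$, and hence for $(R^K\times S_j,R^K\times\{0\})$.

Together with Propositions~\ref{prop:lift} and \ref{prop:pieces}, this proves
our main result.

\begin{theorem}\label{thm:main}
Let $(M,\D,H)$ be an implicit Hamiltonian system with a proper symmetry group
$G$ and an equivariant momentum map $P$. Let $\mu\in\G^*$, and suppose that
all points of $P^{-1}(\mu)$ are tame.
\begin{itemize}
\item[1.] The reduced space $M_\mu$ is partitioned into Dirac manifolds
$(S,\D_S)$, its pieces. These are closed Dirac structures if $\D$ is closed.
\item[2.] An absolutely continuous curve $\gamma$ in $M_\mu$ is the
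projection of a solution in $P^{-1}(\mu)$ if and only if
$(\dot\gamma(t),dH_S)\in\D_S$ for almost all $t$, where $S$ is the piece
containing $\gamma(t)$.
\item[3.] If {\rm(C)} also holds on $P^{-1}(\mu)$, then the pieces are the
connected components of the orbit type sets, and they form a Whitney
stratification of $M_\mu$. Near $\pi(x)$ the space $M_\mu$ is isomorphic to
the quotient by $G_x$ of the quadratic cone \eqref{eq:cone}.
\end{itemize}
\end{theorem}

We return to the setting \eqref{eq:BR}, without any assumption on
$V\cap\Delta$. The map $P$ is also a momentum map for the graph of $\Omega$.
For that Dirac structure all points are transversal, (C) holds, and $Z=0$. So
$M_\mu$ is Whitney stratified. On a piece $S$ we have $E=TS\cong W^K$, and
$\Omega$ induces a nondegenerate two-form with inverse $J_S$. The spaces $E$
do not depend on the Dirac structure.

Now let $(v,\alpha)\in A(x)$ for the structure \eqref{eq:JD}. Then
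$v=J\alpha+\delta$ with $\delta\in\Delta(x)^K$. By \eqref{eq:BR} we have
$\delta\in F_x$, so also $J\alpha\in F_x$. Put $\Delta_S=T\pi(\Delta^K)$. It
follows that
\[
\D_\mu|_S\subset\{(u,\beta)\mid\beta\in\Delta_S^\circ,\ u-J_S\beta\in\Delta_S\},
\]
and equality holds by dimension. If $\Delta_S$ has constant rank, this is a
smooth bundle. Conversely, suppose that it is smooth. Then $\Delta_S$ and
$\Delta_S^\circ$ are its images under $(u,\beta)\mapsto u-J_S\beta$ and
$(u,\beta)\mapsto\beta$. Their ranks are lower semicontinuous with constant
sum, so they are constant. Finally,
$\dim\Delta_S=\dim\Delta^K-\dim(V\cap\Delta)^K$, and the first term is
constant along $S$. With Proposition~\ref{prop:BR} we conclude:

\begin{corollary}\label{cor:BR}
In the setting \eqref{eq:BR}, the space $M_\mu$ is Whitney stratified by
orbit types for every $\mu$. On a piece $S$, the structure $\D_\mu$ is given
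pointwise by \eqref{eq:JD} with $J_S$ and $\Delta_S$. It is smooth if and
only if $\dim(V(x)\cap\Delta(x))^{G_x}$ is constant for $\pi(x)\in S$. If
$V\cap\Delta=0$ along $P^{-1}(\mu)$, then all conclusions of
Theorems~\ref{thm:reg} and \ref{thm:main} hold.
\end{corollary}

\section{Examples}\label{sec:ex}

In all examples $G=S^1$ acts by translating an angle $\theta$, and $\mu=0$.
On $\C$ we use polar coordinates $(r,\theta)$.

\begin{example}[Neither hypothesis can be dropped]
Let $X\subset\R^n$ be any closed set, and let $f\ge0$ be a smooth function
with zero set $X$.

On $S^1\times\R^n$ take the graph of the closed form $d\theta\wedge df$, and
$P=f$. The action is free, so (C) holds. Yet $M_0=X$.

On $\C\times\R^n$ take the Poisson structure whose leaves are the planes
$\C\times\{z\}$ with the form $d\theta\wedge d(r^2)$, and $P=r^2+f(z)$. All
points are transversal, and again $M_0=X$. This also shows that the term $c$
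in Theorem~\ref{thm:nf} cannot be removed. \hfill$\lozenge$
\end{example}

The next two examples show that, for general Dirac structures, the condition
$V\cap\Delta=0$ of \cite{BR04} cannot replace tameness.

\begin{example}[No stratification]
On $\C\times\R$ let $P=r^2(r^2-f(z))$, where $f(z)=e^{-1/z^2}\sin(1/z)$ and
$f(0)=0$. Let $\D$ be the graph of the smooth closed form $-d(P\,d\theta)$.
Then $P$ is a momentum map and (C) holds. The zero level consists of the
fixed line $r=0$ and the set $r^2=f(z)>0$, on which $dP\ne0$. So
$V\cap\Delta=0$ on the whole level. But infinitely many pieces meet every
neighborhood of the origin in $M_0$. \hfill$\lozenge$
\end{example}

\begin{example}[No reconstruction]
On $\C\times\R^2$, with coordinates $(s,u)$ on the second factor, take the
structure \eqref{eq:JD} with
\[
\Delta=\ker ds\cap\ker(du-r^2d\theta),\qquad
J\,ds=-r^2\partial_u,\qquad J\,du=r^2\partial_s,\qquad J|_{T^*\C}=0 .
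\]
Then $P=s$ is a momentum map, and $V\cap\Delta=0$ everywhere. The points with
$r=0$ are not tame. Let $H=0$. For $r\ne0$ we have $F_x=V(x)\oplus\Delta(x)$,
so the reduced equation imposes no condition there. Hence the smooth curve
$(r^2,u)=(t^2,t)$ is a reduced solution. A solution above it must satisfy
$\dot u=r^2\dot\theta$, so its speed is at least $r|\dot\theta|=1/|t|$. This
is not integrable, and there is no such solution. \hfill$\lozenge$
\end{example}

\begin{example}[Crossing strata and loss of derivatives]\label{ex:orb}
Let $M$ be the quotient of $T^*S^1\times\R^2$ by the involution
$(\theta,p_\theta,q,p)\mapsto(\theta+\pi,p_\theta,-q,-p)$. Take
\[
\Omega=d\theta\wedge dp_\theta+dq\wedge dp,\qquad
\Delta=\mathrm{span}\,\partial_q,\qquad P=p_\theta,\qquad H=0 .
\]
We are in the setting \eqref{eq:BR}, with $V$ of constant rank and
$V\cap\Delta=0$. The reduced space is $\R^2/\{\pm1\}$, and the solutions are
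the curves along which only $q$ varies. The solution $q=t$, $p=0$ passes
through the vertex. So the invariance of the pieces stated in \cite{BR04}
does not extend to the projections of all solutions.

Following Glaeser \cite{Gl63}, consider a nonnegative smooth function with no
$C^2$ square root. Let
\[
f(t)=e^{-1/t}\big(\sin^2(1/t)+e^{-2/t}\big)\quad(t>0),\qquad f(t)=0\quad(t\le0).
\]
The curve $q=\sqrt f$, $p=0$ is a $C^1$ solution. Its projection is smooth,
since the basic invariants along it are $q^2=f$ and $qp=p^2=0$. Any
continuous lift has $q=\pm\sqrt f$ for small $t>0$, with a fixed sign. At
$t=1/(n\pi)$ the second derivative of $\sqrt f$ is asymptotic to
$t^{-4}e^{1/(2t)}$. So no lift is $C^2$. \hfill$\lozenge$
\end{example}

\section{Conclusions}\label{sec:concl}

Implicit Hamiltonian systems with a proper symmetry group can be reduced at
every momentum value, with no regularity assumption on the Dirac structure.
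All solutions project, and the reduced solutions that lift are exactly those
of locally integrable speed. At tame levels the reduced system is a family of
implicit Hamiltonian systems on manifolds, and it determines the projected
dynamics completely. If (C) holds as well, these manifolds form a Whitney
stratification with quadratic local models, as in the symplectic case.

The unconditional versions of the last two statements are false. Tameness and
(C) are sufficient conditions, and we do not claim that they are necessary
for a given system. For example, in the setting of \cite{BR04} the
stratification exists even at levels that are not tame, and
Corollary~\ref{cor:BR} gives the exact condition for its pieces to be Dirac
manifolds.

\end{document}
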